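\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\hc}{{\rm h.c.}}
\newcommand{\mh}{m_{1/2}}

\begin{document}

\title{\bf Heavy Squarks and Sleptons from Gaugino Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In gaugino mediation the Higgs soft terms exceed the squared gaugino mass by a volume factor $\xi$, while the squark and slepton masses are loop suppressed.
We show that this mismatch follows from placing the branes at the ends of the extra dimension, and we remove it.
For any warped interval or linear moose with the branes at the ends, we prove the sharp one-loop bound $m^2 \le g^2 C (\xi - 3)|\mh|^2/8\pi^2$ at the Kaluza-Klein scale.
We then put the hidden brane inside an interval of length $L$, at a distance $d \ll L$ from the visible brane.
There it gives a mass to the adjoint scalar of the bulk gauge multiplet, and one loop generates flavor-universal masses $m^2 = (g^2 C/16\pi^2)(L/d)^2 m_\Sigma^2$.
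The parameter $m_\Sigma^2$ carries the same volume factor as the Higgs terms.
For $L/d \simeq 9$ all scalar masses are of the same size, even if the theory is strongly coupled at its cutoff, and flavor violation is a few parts in $10^3$.
The gauginos and Higgsinos are lighter by $\sqrt{\xi} \simeq 8$.
No new states are needed below the unification scale.
\end{abstract}

\section{Introduction}

A realistic theory of supersymmetry (SUSY) breaking must explain why the squark and slepton masses are nearly flavor blind, and why the $\mu$ term is close to the superpartner masses.
Gaugino mediation \cite{CLNP,KKS} approaches these questions through geometry.
As in Ref.~\cite{RS}, the quarks and leptons live on one brane and SUSY is broken on another, so that contact terms between them are exponentially small.
In the model of Chacko, Luty, Nelson and Pont\'on \cite{CLNP}, the gauge and Higgs multiplets fill the bulk and couple to both branes.
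This gives a gaugino mass $\mh$, and a $\mu$ term by the Giudice-Masiero mechanism \cite{GM}.
Squarks and sleptons acquire mass only from loops, estimated as $m^2 \sim \mh^2/16\pi^2$ at the compactification scale.

The model has two weak points.
The first was pointed out in Refs.~\cite{CLNP,KKS}: the Higgs soft terms are naturally
\begin{equation}\label{xi}
m_{H_u}^2,\ m_{H_d}^2,\ B\mu \sim \xi\, \mh^2,
\end{equation}
where $\xi$ grows with the volume of the extra dimensions.
If the theory is strongly coupled at its cutoff, $\xi$ is of order 100, and these terms must be tuned down to the scale of the other scalar masses.
The second is that the squarks and sleptons are light compared with the gauginos.
The stau is often the lightest of the standard-model superpartners, and with vanishing $A$ terms the measured Higgs mass requires $\mh \simeq 6$~TeV \cite{HKMS,Baer}.

Several remedies are known.
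Running above the unification scale lifts the sleptons by a fraction of $\mh$ \cite{SS}, and the Higgs soft masses can reorder them \cite{CLNP,BKS}.
Direct $A$ terms lower the required $\mh$ to about 2~TeV \cite{HKMS}.
Extra vector-like matter can lower it further \cite{MYY}.
The volume factor can be avoided by keeping the theory weakly coupled at the cutoff \cite{CLNP}, or by changing the Higgs sector \cite{LLP,AGRS}.
These proposals either leave the matter scalars light at the compactification scale, or add new states below it.

In this paper we keep the fields of Ref.~\cite{CLNP} and move the hidden brane.
We first show that nothing less will do: with the branes at the two ends of an interval, the one-loop matter masses lie a loop factor below Eq.~(\ref{xi}) for every warp factor and every choice of kinetic terms.
We then let the interval continue past the hidden brane.
The adjoint scalar of the 5-dimensional gauge multiplet, which vanishes at a boundary, can now couple to SUSY breaking.
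Its soft mass $m_\Sigma^2$ is of the same order as the terms in Eq.~(\ref{xi}).
For matter with quadratic Casimir $C$ we find
\begin{equation}\label{main}
m^2 = \frac{g^2 C}{16\pi^2} \left( \frac{L}{d} \right)^2 m_\Sigma^2,
\end{equation}
where $L$ is the length of the interval, $d \ll L$ is the distance between the branes, and $g$ is the 4-dimensional gauge coupling.
The geometric factor can cancel the loop factor while higher loops remain small.
The squarks and sleptons then join the Higgs scalars at $\sqrt{\xi}\,\mh$, and the mismatch behind both weak points disappears.

Brane-to-brane loops with the branes at the ends were computed in Refs.~\cite{MP,KKS}.
Their 4-dimensional `moose' versions appear in Refs.~\cite{CEGK,CKSS}, and the propagator form factors for general mooses in Ref.~\cite{AGG}.
The closest precedent for our mechanism is the two-site calculation of De Simone, Fan, Schmaltz and Skiba \cite{DFSS}, in which the soft mass of a link field feeds into the sfermion masses.
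There the result is a loop factor below the link mass, and we recover it as a special case.
Power-law growth of soft terms due to bulk gauge fields was studied, in a different setting, in Ref.~\cite{power}.
To our knowledge the general bound, the enhancement in Eq.~(\ref{main}), and its use to match the matter and Higgs masses are new.

The plan of the paper is as follows.
Section 2 sets up the one-loop calculation and proves the bound for branes at the boundaries.
Section 3 treats the interior brane, including the third generation and flavor violation.
Section 4 describes the spectrum, and Section 5 gives our conclusions.
Loop coefficients are calculated throughout.
The sizes of brane couplings and of higher-order corrections are estimates based on naive dimensional analysis (NDA), as in Ref.~\cite{CLNP}.

\section{Branes at the Boundaries}

We work on an interval $0 \le y \le L$ with the matter fields at $y = 0$.
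For each generator of the bulk gauge group, the quadratic action in ${\cal N} = 1$ superspace is \cite{superspace}
\begin{equation}\label{action}
{\cal L}_4 = \int d\Omega(y) \left[ \frac14 \int d^2\theta\, W^\alpha W_\alpha + \hc \right]
+ \int dy\, \sigma(y) \int d^4\theta\, \Sigma^2 .
\end{equation}
Here $\Sigma = \partial_y V - (\Phi + \Phi^\dagger)/\sqrt2$, and its lowest component is the real adjoint scalar.
The measure $d\Omega$ is $w(y)\,dy$ plus point terms for brane kinetic energies.
For a metric $ds^2 = e^{2A(y)} dx^2 + dy^2$ we have $w = 1/g_5^2$ and $\sigma = e^{2A}/g_5^2$.
A linear moose is the case where $d\Omega$ consists of point terms only.
We allow any piecewise continuous $w \ge 0$ and $\sigma$ bounded away from zero.
The total $\Omega = \int d\Omega$ equals $1/g^2$.

At Euclidean 4-momentum $p$, the bulk propagator $G(y,y')$ satisfies
\begin{equation}\label{green}
\left[ p^2 \frac{d\Omega}{dy} - \partial_y \sigma \partial_y \right] G(y,y') = \delta(y - y').
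\end{equation}
In terms of Kaluza-Klein (KK) modes, $G = \sum_n \psi_n(y) \psi_n(y')/(p^2 + m_n^2)$.

We obtain the soft terms from the one-loop K\"ahler potential.
For chiral and vector multiplets with background-dependent mass matrices ${\cal M}$ and ${\cal M}_V^2$, this is \cite{Keff}
\begin{equation}\label{Keff}
\Delta K = \int \frac{d^4 p}{(2\pi)^4} \frac{1}{p^2}
\left[ \frac12 {\rm Tr} \ln \left( 1 + \frac{{\cal M}^\dagger {\cal M}}{p^2} \right)
- {\rm Tr} \ln \left( 1 + \frac{{\cal M}_V^2}{p^2} \right) \right].
\end{equation}
A matter background $Q$ adds $\psi_n(0) \psi_m(0)\, Q^\dagger \{ T^a, T^b \} Q$ to ${\cal M}_V^2$.
The coefficient of $Q^\dagger Q$ therefore changes by
\begin{equation}\label{Z}
\delta Z = -\frac{C}{4\pi^2} \int dp\, p\, G(0,0).
\end{equation}
The SUSY-breaking field $X$ enters through the hidden-brane couplings in $G$.
To leading order in $F_X$, the soft terms follow by treating these couplings as superfields \cite{GR}:
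\begin{equation}\label{soft}
m^2 = -\delta Z \big|_{\theta^4}, \qquad A = \delta Z \big|_{\theta^2}.
\end{equation}
The trilinear term for a Yukawa coupling is the sum of $A$ over its three fields.

Let $\Omega_h$ be the gauge kinetic term on the hidden brane.
NDA gives $w \sim M/\epsilon \ell_5$ and $\Omega_h \sim 1/\epsilon \ell_4$, where $M$ is the cutoff, $\ell_4 = 16\pi^2$, $\ell_5 = 24\pi^3$, and $\epsilon \lesssim 1$ counts loops \cite{CLP}.
We define
\begin{equation}
\xi = \frac{\Omega}{\Omega_h} \sim \frac{\ell_4}{\ell_5}\, M L .
\end{equation}
Every two-derivative term for a bulk field on the hidden brane is $1/\xi$ of the corresponding integrated bulk term, times a function of $X/M$ of order 1.
Terms linear in $F_X$ give $\mh, \mu \sim F_X/\xi M$.
Quadratic terms give $m_H^2, B\mu \sim F_X^2/\xi M^2$.
This is the origin of Eq.~(\ref{xi}).

Suppose now that the hidden brane is at $y = L$.
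The boundary condition $\sigma \partial_y G = -p^2 \Omega_h G$ makes a brane term $\Sigma^2$ equivalent to an operator with two more derivatives.
At the two-derivative level, $X$ therefore couples to the gauge multiplet only through $\Omega_h$.
The real part of $\Omega_h$ shifts by $\delta\Omega = -\Omega\,(\theta^2 \mh + \hc)$, and
\begin{equation}
\delta G(0,0) = -\frac{p^2\, \delta\Omega\, G(0,L)^2}{1 + p^2\, \delta\Omega\, G(L,L)} .
\end{equation}
With $f_0 = p^2 \Omega\, G(0,L)$ and $f_h = p^2 \Omega\, G(L,L)$, Eqs.~(\ref{Z}) and (\ref{soft}) give
\begin{align}
A &= -\frac{g^2 C}{4\pi^2}\, \mh K_1, & K_1 &= \int \frac{dp}{p}\, f_0^2, \\
m^2 &= \frac{g^2 C}{2\pi^2}\, |\mh|^2 K_2, & K_2 &= \int \frac{dp}{p}\, f_0^2 f_h .
\end{align}
Both form factors tend to 1 as $p \to 0$, and the resulting logarithm is the usual 4-dimensional renormalization group (RG) running.
We define the matching value at a scale $\mu_0$ by cutting the integral off at $p = \varepsilon$, subtracting $\ln(\mu_0/\varepsilon)$, and letting $\varepsilon \to 0$.

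We claim that for every geometry with $\Omega_h > 0$, the matching value at the first KK mass $m_1$ obeys
\begin{equation}\label{bound}
m^2 \le \frac{g^2 C}{8\pi^2}\, (\xi - 3)\, |\mh|^2 .
\end{equation}
To prove this, let $u(y)$ be the homogeneous solution of Eq.~(\ref{green}) that obeys the boundary condition at $y = 0$ and has $u(0) = 1$.
It satisfies
\begin{equation}
u(y) = 1 + p^2 \int_0^y \frac{dy'}{\sigma(y')} \int_{[0,y']} d\Omega\; u .
\end{equation}
Iteration shows that $u - 1$ is a power series in $p^2$ with non-negative coefficients.
The same is true of $U - 1$, where $U = \Omega^{-1} \int d\Omega\, u$.
Now $G(y,L)$ is proportional to $u(y)$, and integrating Eq.~(\ref{green}) over the interval gives $p^2 \int d\Omega\, G = 1$.
Hence
\begin{equation}
f_0 = \frac{1}{U}, \qquad f_h = \frac{u(L)}{U}.
\end{equation}

The function $U$ is entire in $p^2$, grows no faster than $e^{{\rm const}\,|p|}$, and vanishes exactly at the massive KK poles.
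By Hadamard's theorem,
\begin{equation}
U = \prod_{n \ge 1} \left( 1 + \frac{p^2}{m_n^2} \right) \ge 1 + \frac{p^2}{m_1^2}.
\end{equation}
Inserting this in $K_1$ gives $K_1 \le -\frac12$ at $\mu_0 = m_1$.

For $K_2$ we use two more inequalities.
Keeping only the hidden-brane term in the integral for $U - 1$ gives $u(L) - 1 \le \xi\,(U - 1)$.
Positivity of the series coefficients gives $p\, dU/dp \ge 2 (U - 1)$.
Therefore
\begin{equation}
K_2 - K_1 = \int \frac{dp}{p}\, \frac{u(L) - U}{U^3}
\le (\xi - 1) \int \frac{dp}{p}\, \frac{U - 1}{U^3}
\le \frac{\xi - 1}{2} \int_1^\infty \frac{dU}{U^3} = \frac{\xi - 1}{4}.
\end{equation}
Thus $K_2 \le (\xi - 3)/4$, which is Eq.~(\ref{bound}).

The bound cannot be improved, because every step is an equality when all of $\Omega$ sits at the two ends.
This is the two-site moose, and our $K_2$ then agrees with the gaugino term in Eq.~(3.5) of Ref.~\cite{DFSS}.

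For the ${\bf 10}$ of $SU(5)$ the coefficient $g^2 C/8\pi^2$ is $0.024$.
Comparing with Eq.~(\ref{xi}), the matter masses start out at no more than a few percent of the Higgs terms.
Moreover $\xi g^2 = 1/\Omega_h$ is the squared gauge coupling of the hidden brane by itself.
The scalars cannot be much heavier than the gauginos unless this coupling is nonperturbative.

\section{A Hidden Brane in the Interior}

We now take a flat interval, $\sigma = w = 1/g^2 L$, with the visible brane at $y = 0$ and the hidden brane at $y = d$.
The bulk contains an $SU(5)$ gauge multiplet and two Higgs hypermultiplets $(H_{u,d}, H^c_{u,d})$.
The unified group is broken at $y = L$, by boundary conditions \cite{HN} or by a Higgs field.
We assume that $d$ and $L$ are stabilized with negligible $F$ terms, and we neglect gravitational and anomaly-mediated effects.

We impose two symmetries.
One is the $R$ symmetry under which $H$ and $X$ are neutral and $H^c$ has charge 2, which forbids a supersymmetric $\mu$ term.
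The other is invariance of the hidden brane under reflection about $y = d$, with $V$ and $H$ even and $\Sigma$ and $H^c$ odd.
The reflection is a symmetry of the bulk lagrangian.
It is broken only by the distant boundaries, so no local counterterm on the hidden brane violates it.%
\footnote{The reflection forbids a brane superpotential $X H H^c$.
This term would rescale the Higgs zero mode on one side of the brane, and give soft terms with no volume suppression.}

Up to terms removed by the bulk equations of motion, the general two-derivative lagrangian on the hidden brane that is bilinear in bulk fields is
\begin{align}\label{brane}
{\cal L}_h = {}& \left[ \frac14 \int d^2\theta\, \Omega_h(X)\, W^\alpha W_\alpha + \hc \right]
+ \int d^4\theta\, \sigma_h\, \Sigma^2 \nonumber\\
&+ \int d^4\theta \left[ \sum_{i = u,d} \left( z_i H_i^\dagger H_i + z_i^c H_i^{c\dagger} H_i^c \right)
+ (b\, H_u H_d + \hc) \right],
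\end{align}
where $\sigma_h$, $z_i$, $z_i^c$ and $b$ are functions of $X$ and $X^\dagger$.
The zero modes are flat, so $\mh$, $\mu$, $B\mu$ and the Higgs masses are the same as for a boundary brane.
The new terms are $\sigma_h$ and $z^c_i$.

We describe the gauge couplings of the brane by ${\rm Re}\,\Omega_h$ and by the excess $R$ of $\int dy/\sigma$ across it.
To first order $R = -\sigma_h/w^2$.
At second order, the use of $R$ absorbs the $\delta(0)$ terms of a thin brane.
We write
\begin{equation}\label{spurions}
\delta_\Omega \equiv \frac{{\rm Re}\, \Omega_h}{wL} = -(\theta^2 \mh + \hc),
\qquad
\delta_R \equiv \frac{wR}{L} = -(\theta^2 a + \hc) + \theta^4 m_\Sigma^2 .
\end{equation}
We have dropped the supersymmetric parts of $\delta_\Omega$ and $\delta_R$, which are of order $1/\xi$, and return to them below.
The operator $X^\dagger X \Sigma^2$ has the same dimension and the same NDA normalization as $X^\dagger X H^\dagger H$.
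Therefore
\begin{equation}
a \sim \mh, \qquad m_\Sigma^2 \sim m_H^2 \sim \xi\, \mh^2 .
\end{equation}

We next solve Eq.~(\ref{green}) for a source at $y = 0$.
Define $J = -\partial_y G/p$, $\eta = pL\, \delta_\Omega$ and $\rho = pL\, \delta_R$.
Integrating across the brane gives, through second order in its couplings,
\begin{equation}
\begin{pmatrix} G \\ J \end{pmatrix}_{d^-}
= \begin{pmatrix} 1 + \frac12 \rho\eta & \rho \\ \eta & 1 + \frac12 \rho\eta \end{pmatrix}
\begin{pmatrix} G \\ J \end{pmatrix}_{d^+} .
\end{equation}
This holds for any thin profile with the reflection symmetry: the two second-order diagonal terms sum to $\rho\eta$, and the symmetry makes them equal.
Beyond the brane, $J/G = T(p)$ is fixed by the boundary condition at $y = L$.
For unbroken generators $T = \tanh p(L - d)$, and for a Dirichlet condition $T = \coth p(L - d)$.
A positive mass or kinetic term at $y = L$ gives a value between these.
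Continuing to $y = 0$, where $wpJ = 1$, we obtain
\begin{equation}\label{G00}
G(0,0) = \frac{1}{wp}\, \frac{1 + \gamma\, e^{-2pd}}{1 - \gamma\, e^{-2pd}},
\qquad
\gamma = \frac{(1 - T)(1 + \frac12 \rho\eta) + \rho T - \eta}{(1 + T)(1 + \frac12 \rho\eta) + \rho T + \eta}.
\end{equation}

For $d \ll L$ the loop is dominated by $p \sim 1/d$, where $T = 1$ up to exponentially small terms.
Expanding Eq.~(\ref{G00}) at $T = 1$ gives
\begin{equation}\label{dG}
wp\, \delta G(0,0) = e^{-2pd} \left[ \rho - \eta + \tfrac12 (\eta^2 - \rho^2) \right]
+ \tfrac12\, e^{-4pd} (\rho - \eta)^2 .
\end{equation}
The integral in Eq.~(\ref{Z}) is now elementary:
\begin{equation}
\delta Z = -\frac{g^2 C}{16\pi^2} \left\{ \frac{L^2}{d^2}\, (\delta_R - \delta_\Omega)
+ \frac{L^3}{d^3} \left[ \frac{\delta_\Omega^2 - \delta_R^2}{2} + \frac{(\delta_R - \delta_\Omega)^2}{16} \right] \right\}.
\end{equation}
Taking components gives our main result,
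\begin{align}
m^2 &= \frac{g^2 C}{16\pi^2} \left\{ \frac{L^2}{d^2}\, m_\Sigma^2
+ \frac{L^3}{d^3} \left[ |\mh|^2 - |a|^2 + \tfrac18 |\mh - a|^2 \right] \right\}, \label{mresult} \\
A &= -\frac{g^2 C}{16\pi^2}\, \frac{L^2}{d^2}\, (\mh - a). \label{Aresult}
\end{align}
Here $C = 18/5$ for the ${\bf 10}$ and $C = 12/5$ for the $\bar{\bf 5}$.
Momenta $p \lesssim 1/L$ add the RG logarithm and an ordinary loop-suppressed threshold.

For NDA couplings, the second term in Eq.~(\ref{mresult}) is smaller than the first by $L/\xi d$.
The supersymmetric brane terms dropped in Eq.~(\ref{spurions}) give corrections of the same relative size.
These are flavor blind and $SU(5)$ symmetric, and can be absorbed into $m_\Sigma^2$.
The leading term is thus Eq.~(\ref{main}), and we choose the sign $m_\Sigma^2 > 0$.
Even if $\sigma_h$ vanished, the gaugino alone would give $m^2 = 9 g^2 C (L/d)^3 |\mh|^2/128\pi^2$, which exceeds Eq.~(\ref{bound}) for large $L/d$.

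The leading term hardly depends on how $SU(5)$ is broken.
At first order in $R$ and for any $T$, Eq.~(\ref{G00}) gives $\delta G(0,0) = R\, j^2$, where $j = T/(T \cosh pd + \sinh pd)$.
Each generator therefore contributes
\begin{equation}\label{KS}
m^2 = \frac{g^2 C}{4\pi^2}\, m_\Sigma^2\, K_\Sigma, \qquad K_\Sigma = L^2 \int_0^\infty dp\, p\, j^2 ,
\end{equation}
with $C$ its share of the Casimir.
Let $x = pL$ and $s = d/L \le \frac12$.
Since $j$ increases with $T$,
\begin{equation}
0 \le e^{-sx} - (\coth x - 1) \sinh sx \ \le\ j\ \le\ e^{-sx} + (1 - \tanh x) \sinh sx .
\end{equation}
We square this and use $2 e^{-sx} \sinh sx \le 2sx$ in the cross terms, together with
\[
\int_0^\infty dx\, x^2 (\coth x - 1) = \tfrac12 \zeta(3), \qquad
\int_0^\infty dx\, x^2 (1 - \tanh x) = \tfrac38 \zeta(3).
\]
The remaining square is dropped in the lower bound.
In the upper bound it is at most $4 s^2 e^{-3x}$, because $\sinh sx \le s\, e^{x/2}$ and $1 - \tanh x \le 2 e^{-2x}$.
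The difference $K_\Sigma - 1/4s^2$ thus lies between $-\zeta(3) s$ and $\frac34 \zeta(3) s + \frac49 s^2$, so
\begin{equation}
\left| K_\Sigma - \frac{L^2}{4 d^2} \right| \le \zeta(3)\, \frac{d}{L}.
\end{equation}
For $L/d = 10$ the relative error is below $0.5\%$.

We can check Eq.~(\ref{KS}) in components.
The adjoint scalar $\phi$ has kinetic term $\frac12 w (\partial \phi)^2$, and for an unbroken generator it vanishes at both boundaries.
It couples to a squark $\tilde q$ through $\tilde q^\dagger T^a \tilde q\, \partial_y \phi^a(0)$ \cite{MP}.
The loop containing $\phi$ and $\tilde q$ contributes
\[
-C \int \frac{d^4 p}{(2\pi)^4}\, \frac{1}{p^2}\, \langle \partial_y \phi(0)\, \partial_y \phi(0) \rangle
\]
to $m^2$, and this cancels against the other diagrams when SUSY is unbroken.
The hidden brane adds a potential $wL\, m_\Sigma^2\, \phi(d)^2$.
Since
\[
\langle \partial_y \phi(0)\, \phi(d) \rangle = \frac{\sinh p(L - d)}{w \sinh pL} = \frac{j}{w},
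\]
the correlator in the loop shifts by $-2 L m_\Sigma^2\, j^2/w$.
This reproduces Eq.~(\ref{KS}), including its sign.%
\footnote{In any geometry $\delta G(0,0) = \delta R\, j^2$, with $j = -\sigma \partial_y G(y,0)$ at the position of $\delta R$.
For two sites with kinetic terms $\Omega_v$ and $\Omega_h$, one has $j = (\Omega_h/\Omega)/(1 + p^2/m_1^2)$ and $m_1^2 = \Omega/R\, \Omega_v \Omega_h$.
A link soft mass gives $\delta R = \theta^4 R\, m_\Phi^2$, and hence $m^2 = (g^2 C/8\pi^2)(\Omega_h/\Omega_v)\, m_\Phi^2$.
This is the link term in Eq.~(3.5) of Ref.~\cite{DFSS}.}

The large size of Eq.~(\ref{main}) does not signal a failure of perturbation theory.
One factor of $L/d$ converts $g^2$ into the 5-dimensional coupling $g_5^2/d$ at the momentum of the loop.
The other appears because $m_\Sigma^2$, like the Higgs masses, is a brane term averaged over the whole length $L$, while the loop samples only a length $d$.
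Further loops bring only the first factor.
By NDA their relative size for $SU(5)$ is
\begin{equation}
\lambda = \frac{5 g^2}{\ell_5}\, \frac{L}{d}.
\end{equation}
The condition $m^2 = m_\Sigma^2$ reads $L/d = 4\pi/g\sqrt{C}$.
At this point $\lambda$ is proportional to $g$, so the calculation is parametrically controlled at weak coupling.
With $g^2 = 0.52$ and $C = 18/5$ we have $L/d = 9.2$ and $\lambda \simeq 0.03$.

The Higgs loops are obtained in the same way.
Integrating out $H^c$ shows that the propagator $G_H$ obeys Eq.~(\ref{green}), with $z$ in the role of $\Omega_h$ and $z^c$ in the role of $R$.
Normalizing $G_H \to 1/p^2$ at small $p$, the first term of Eq.~(\ref{Keff}) gives
\[
\delta Z = \frac{3 y_t^2}{8\pi^2} \int dp\, p\, G_H(0,0)
\]
for the third-generation ${\bf 10}$, where the factor 3 includes the color triplet.
We may therefore replace $g^2 C \to -\frac32 y_t^2$, $\delta_\Omega \to -\theta^4 m_{H_u}^2$ and $\delta_R \to -\theta^4 m_c^2$, where $m_c^2 \sim \xi \mh^2$ comes from $z_u^c$.
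To leading order in $L/\xi d$,
\begin{equation}\label{third}
m_{10_3}^2 = m_{10}^2 - \frac{3 y_t^2}{32\pi^2}\, \frac{L^2}{d^2} \left( m_{H_u}^2 - m_c^2 \right).
\end{equation}
For $y_t^2 \simeq 0.3$, the coefficient is about a quarter of the gauge coefficient.
The shift is aligned with the Yukawa matrix.

We now turn to flavor violation that is not aligned in this way.
Contact terms between the branes are of relative size $\xi e^{-Md}$ and are negligible.
The larger effect comes from higher-dimension operators on the visible brane, which are only power suppressed \cite{CEGK,GRS}.
Because the visible brane is a boundary, $Q^\dagger \Sigma Q$ is not an independent operator, and the first such terms carry $1/M^2$.
This is our reason for moving the hidden brane and leaving the visible one in place.

Two operators contribute at one loop.
The first is $Q_i^\dagger (\nabla^\alpha W_\alpha) Q_j/M^2$, which multiplies the gauge vertex by $\delta_{ij} + c_{ij}\, p^2/M^2$.
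It inserts a factor $2 c_{ij}\, p^2/M^2$ in Eq.~(\ref{Z}).
The leading integrand is $p\, e^{-2pd}$, for which the mean of $p^2$ is $3/2d^2$.
Hence
\begin{equation}\label{flavor}
\frac{\delta m^2_{ij}}{m^2} = \frac{3\, c_{ij}}{(Md)^2}.
\end{equation}
The second is $c'_{ij}\, Q_i^\dagger Q_j H^\dagger H/M^2$, with $H$ normalized like its zero mode.
Closing the Higgs line gives $\delta Z_{ij} = (5 c'_{ij}/8\pi^2 M^2) \int dp\, p^3 G_H(0,0)$, and so
\begin{equation}
\delta m^2_{ij} = -\frac{15\, c'_{ij}}{64\pi^2}\, \frac{L^2}{d^2}\, \frac{m_H^2 - m_c^2}{(Md)^2}.
\end{equation}
For the NDA value $c' \sim g^2$ this is of the same order as Eq.~(\ref{flavor}).
We use Eq.~(\ref{flavor}) with $c_{ij} \sim 1$ as our estimate of the total.

The solution of the SUSY CP problem in Ref.~\cite{CLNP} carries over.
If CP is violated only on the visible brane, the new parameters $a$, $m_\Sigma^2$ and $m_c^2$ are real, and Eqs.~(\ref{mresult}), (\ref{Aresult}) and (\ref{third}) introduce no phases.

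\section{Phenomenology}

We identify the compactification scale with $M_{\rm GUT} = 2 \times 10^{16}$~GeV and take $\alpha_{\rm GUT} = 1/24.3$, as in Ref.~\cite{CLNP}.
We consider the case that was most tuned there, a theory strongly coupled at its cutoff.
Including the $SU(5)$ group factor, this means $ML \simeq \ell_5/5g^2$.
We use $ML = 280$, for which $\xi \simeq 60$.
For $L/d$ near 9 the boundary conditions are
\begin{equation}
\begin{aligned}
\hbox{Gauginos and Higgsinos:}\quad & M_1 = M_2 = M_3 = \mh, \quad \mu \sim \mh, \\
\hbox{Higgs scalars:}\quad & m_{H_u}^2,\ m_{H_d}^2,\ B\mu \sim \xi\, \mh^2, \\
\hbox{Matter scalars:}\quad & m_{10}^2 = \tfrac32\, m_{\bar 5}^2 \sim \xi\, \mh^2, \\
\hbox{Trilinear terms:}\quad & A \sim \mh,
\end{aligned}
\end{equation}
with the third generation shifted by Eq.~(\ref{third}).
Table 1 gives the leading-order values.
Its last row exceeds the largest $m_{10}^2$ allowed for boundary branes by a factor of about 50.

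\begin{table}[t]
\centering
\begin{tabular}{c|c|ccc|cc}
$L/d$ & $Md$ & $m_{10}^2/\xi\mh^2$ & $m_{10}/\mh$ & $m_{\bar 5}/\mh$ & $3/(Md)^2$ & limit \\
\hline
boundary & & $\le 0.023$ & $\le 1.2$ & $\le 0.95$ & & \\
\hline
3 & 93 & 0.11 & 2.5 & 2.1 & $3 \times 10^{-4}$ & $1.2 \times 10^{-3}$ \\
5 & 56 & 0.29 & 4.2 & 3.4 & $1.0 \times 10^{-3}$ & $2.1 \times 10^{-3}$ \\
7 & 40 & 0.58 & 5.9 & 4.8 & $1.9 \times 10^{-3}$ & $2.9 \times 10^{-3}$ \\
10 & 28 & 1.18 & 8.4 & 6.9 & $3.8 \times 10^{-3}$ & $4.1 \times 10^{-3}$ \\
\end{tabular}
\caption{Matter masses at the compactification scale from Eq.~(\ref{main}), for $ML = 280$, $\xi = 60$ and $m_\Sigma^2 = \xi \mh^2$.
The first row is the bound of Eq.~(\ref{bound}).
The last two columns compare the flavor violation of Eq.~(\ref{flavor}) with the kaon limit for $\mh = 1.5$~TeV.}
\end{table}

For flavor we apply the stronger of the two kaon limits used in Ref.~\cite{CLNP},
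\begin{equation}
{\rm Im}\, \frac{\delta m^2_{12}}{m^2} \lesssim 4 \times 10^{-4} \left( \frac{m}{1~{\rm TeV}} \right),
\end{equation}
evaluated with $m = m_{\bar 5}$.
All rows of Table 1 satisfy it for $|c_{12}| \le 1$, the last one marginally.
This is an order-of-magnitude comparison.
It does show the price of heavy scalars: at fixed $ML$, flavor violation grows as $(L/d)^2$, and CP violation in kaon mixing becomes a sensitive test.

Consider next the sleptons.
Let $S = m_{H_u}^2 - m_{H_d}^2$ at $M_{\rm GUT}$, and let $x_a = \alpha_a(Q)/\alpha_{\rm GUT}$.
Neglecting lepton Yukawa couplings, the one-loop RG equations give $M_1 = x_1 \mh$ and
\begin{equation}
m_i^2(Q) = m_i^2 + \sum_a \frac{2 C_a^i}{b_a} (1 - x_a^2)\, \mh^2 - \frac{Y_i}{11} (1 - x_1)\, S,
\end{equation}
with $b_a = (\frac{33}{5}, 1, -3)$.
At $Q = 1$~TeV we have $M_1^2 = 0.185\, \mh^2$ and
\begin{equation}
\begin{aligned}
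m_{\tilde e_R}^2 &= m_{10}^2 + 0.148\, \mh^2 - 0.052\, S, \\
m_{\tilde e_L}^2 &= m_{\bar 5}^2 + 0.496\, \mh^2 + 0.026\, S .
\end{aligned}
\end{equation}
With vanishing matter masses, both sleptons are heavier than the Bino only in the window $-12 < S/\mh^2 < -0.7$.
This is a small part of the natural range $|S| \lesssim \xi \mh^2$.
For every interior brane in Table 1, both are heavier than the Bino throughout $|S| < 2 \xi \mh^2$.
The sleptons thus no longer restrict the Higgs soft masses.

Electroweak symmetry breaking changes in a similar way.
Keeping the top Yukawa coupling, and dropping the hypercharge term and terms of order $\mh^2$, the one-loop solution is
\begin{equation}
m_{H_u}^2(Q) = \tfrac12 (1 + {\cal D})\, m_{H_u}^2 - (1 - {\cal D})\, m_{10_3}^2,
\qquad
{\cal D} = \exp \left[ -\frac{3}{4\pi^2} \int_Q^{M_{\rm GUT}} \frac{d\mu}{\mu}\, y_t^2 \right].
\end{equation}
For moderate $\tan\beta$, ${\cal D}$ is roughly $\frac13$ \cite{FMM}.
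Since $\mu \sim \mh$, a small weak scale requires $m_{H_u}^2 \simeq m_{10_3}^2$, which is the focus-point relation of Ref.~\cite{FMM}.
With boundary branes this forces $m_{H_u}^2$ to be of order $\mh^2$, a factor $\xi$ below its natural size.
For $L/d \simeq 9$ it is met with $m_{H_u}^2$ at its natural size.

On this solution the stop masses at the weak scale are $m_{\tilde t_L}^2 \simeq \frac23 m_{10_3}^2$ and $m_{\tilde t_R}^2 \simeq \frac13 m_{10_3}^2$, plus gluino contributions.
For the last row of Table 1 with $m_c^2 = m_{H_u}^2$, their geometric mean is about $6\, \mh$.
In the original model the squarks lie near $2\, \mh$.
Stops near 10~TeV, the range favored by the Higgs mass when stop mixing is modest, now require $\mh \simeq 1.7$~TeV instead of about 5~TeV.
We have not computed the Higgs mass itself, which needs higher-order corrections.

Two adjustments remain.
The $Z$ mass must be tuned against the stop masses, as in other models with stops this heavy.
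Also $\tan\beta \simeq m_{H_d}^2/B\mu$, so $\tan\beta \simeq 10$ requires $B\mu$ to be a tenth of its natural size.

\section{Conclusions}

Light squarks and sleptons are usually taken to be the defining prediction of gaugino mediation.
We have shown that this prediction depends on the position of the hidden brane.
With both branes at the ends of an interval, the sharp bound of Eq.~(\ref{bound}) keeps the matter masses a loop factor below the Higgs soft terms.
With the hidden brane in the interior, the same bulk fields give flavor-universal masses enhanced by $(L/d)^2$, which can equal the Higgs terms while the loop expansion remains under control.

The volume factor that had to be tuned away in a strongly coupled theory then becomes the ratio of scalar to gaugino squared masses.
The model retains the Giudice-Masiero $\mu$ term and the solution of the SUSY CP problem.
It predicts $m_{10}^2/m_{\bar 5}^2 = \frac32$ for the first two generations, a neutralino below the sleptons, and flavor violation not far from present limits.
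A mechanism that stabilizes the position of the hidden brane, and a precise calculation of the Higgs mass, remain to be worked out.

\end{document}
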